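\documentclass[oneside]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathfrak M}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The $n$-point correlation of quadratic forms in three or more variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a nondegenerate real quadratic form in $d$ variables which is not proportional to a rational form. We count the $n$-tuples of integral points in a large ball for which each difference $Q(v_i)-Q(v_{i+1})$ lies in a given interval. The count is asymptotic to the volume for every $n$ when $d\ge4$, and for $n\le4$ when $d=3$. No Diophantine condition or restriction on the signature is needed. The case $(d,n)=(3,4)$ lies on the square-root barrier and is new even for definite forms. For a ternary form we also show that the asymptotic formula holds for all $n$ if and only if the shells $|Q(v)-x|\le1$, $\|v\|\le T$, contain $O(T^{1+\eps})$ integral points. The proofs use the additive structure of the set on which a theta series is large.
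\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $Q$ be a nondegenerate quadratic form on $\R^d$. We call $Q$ \emph{irrational} if it is not a real multiple of a form with rational coefficients. Given bounded intervals $I_1,\dots,I_{n-1}$ of positive length, put
\[
P^n_Q(T)=\{v=(v_1,\dots,v_n)\in\R^{nd}:\ \|v\|\le T,\ Q(v_i)-Q(v_{i+1})\in I_i\text{ for }1\le i<n\},
\]
where the norm is Euclidean. The $n$-point correlation problem asks whether
\begin{equation}\label{main}
\lim_{T\to\infty}\frac{\#(\Z^{nd}\cap P^n_Q(T))}{\operatorname{Vol}(P^n_Q(T))}=1
\end{equation}
for every irrational $Q$ and every choice of intervals.

For $n=2$ and $d\ge3$ this is a case of the quantitative Oppenheim theorem of Eskin, Margulis and Mozes \cite{EMM}. M\"uller proved \eqref{main} for $d\ge4n$ in \cite{M1}. For positive definite forms he proved it in \cite{M2} for all $n$ when $d\ge4$, and for $n\le3$ when $d=3$. For arbitrary signature, Sargent \cite{S} obtained the range $d\ge5$, $n\le d$, using the method of G\"otze and Margulis that later appeared in \cite{BGHM}.

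\subsection{Statement of results}

\begin{thm}\label{A}
Let $Q$ be nondegenerate and irrational, and let $n\ge2$. Suppose that $d\ge4$, or that $d=3$ and $n\le4$. Then \eqref{main} holds for all intervals $I_1,\dots,I_{n-1}$. Moreover, there is $C_{Q,n}>0$, independent of the intervals, such that
\[
\#(\Z^{nd}\cap P^n_Q(T))\sim C_{Q,n}\,|I_1|\cdots|I_{n-1}|\,T^{nd-2(n-1)}.
\]
\end{thm}

To describe the remaining cases, let
\[
N_Q(T)=\sup_{x\in\R}\#\{v\in\Z^3:\|v\|\le T,\ |Q(v)-x|\le1\}.
\]

\begin{thm}\label{B}
Let $Q$ be a nondegenerate irrational ternary form. The lower limit of the quotient in \eqref{main} is at least $1$ for every $n\ge2$. The formula \eqref{main} holds for all $n\ge2$ and all intervals if and only if
\begin{equation}\label{shell}
N_Q(T)\ll_\eps T^{1+\eps}\quad\text{for every }\eps>0.
\end{equation}
\end{thm}

\begin{cor}\label{C}
Let $Q_0$ be a nondegenerate integral binary form and let $\alpha$ be irrational. Then \eqref{main} holds for $Q_0(x,y)+\alpha z^2$ and every $n\ge2$.
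\end{cor}

\begin{rem}
The condition $d\ge3$ is necessary. If $d=2$ and all $I_i=[-\eta,\eta]$, the volume is $O(\eta^{n-1}T^2)$, while there are $\gg T^2$ tuples with $v_1=\dots=v_n$.
\end{rem}

\begin{rem}
We do not settle the case $d=3$, $n\ge5$ for general $Q$. For definite $Q$, the bound \eqref{shell} is, up to the factor $T^\eps$, the endpoint $L^\infty$ case of the conjecture of Germain and Rydin Myerson \cite{GM} on spectral projectors of three-dimensional tori. So a proof of \eqref{main} for all $n$ would also prove that case of their conjecture.
\end{rem}

\subsection{The Berry--Tabor Conjecture}
Our intervals are fixed. If they shrink to the mean spacing of the values of a definite form, one arrives at the Berry--Tabor Conjecture for flat tori. At that scale, Kim, Marklof and Welsh \cite{KMW} have determined the pair correlation of diagonal ternary forms under a Diophantine condition. Their result and ours do not imply one another.

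\subsection{Outline of the paper and of the methods}
We show that the number of values of $Q$ near $x$, as a function of $x$, is close to its expectation in $L^n$. Section 2 writes this function as the Fourier transform of a theta series, which is bounded in terms of a lattice as in \cite{BGHM}. The Hausdorff--Young inequality then suffices when $nd>4(n-1)$, that is, when there are more than four variables per inequality. This is the square-root barrier, and at $(d,n)=(3,4)$ it is attained at every size of the theta series.

Three arguments are used to pass it. The largest values of the theta series occur near a dilate of a set of fractions. Subsection 3.1 treats them with a version of the fundamental lemma of Montgomery and Vaughan \cite{MV}; compare also \cite{BM}. This works for every exponent, and leads to Theorem \ref{B} by removing a factor $T^\eps$ in the spirit of Bourgain \cite{Bo}. Subsection 3.2 contains the main new step: the set on which the theta series has a given intermediate size has small additive energy. The smallest values are handled by a pointwise bound for $N_Q(T)$. Section 4 assembles the proofs, and Section 5 supplies the pointwise bound and a measure estimate.

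\section{Set up}

From now on $d\ge3$ and $Q(v)=\frac12v\cdot Av$, with $A$ symmetric and invertible. We write $e(z)=e^{2\pi iz}$, and $p'$ for the exponent conjugate to $p$. The parameter $T$ is large. Implied constants may depend on $Q$, the test functions and the exponents, including an arbitrarily small $\eps>0$.

\subsection{Fourier transforms}
Let $w\in C_c^\infty(\R^d)$, and let $f(y)=\int\hat f(t)e(ty)\,dt$ with $\hat f\in C_c^\infty(\R)$. Fix a compact interval $J$ containing $0$ and the support of $\hat f$. Define
\[
F(s)=F[w,f](s)=T^{2-d}\sum_{v\in\Z^d}w(v/T)f(Q(v)-T^2s).
\]
For a symmetric matrix $B$ put $\vartheta(B)=\int w(u)e(\frac12u\cdot Bu)\,du$. The Fourier transform of a Gaussian gives $\vartheta(B)\ll\min(1,|\det B|^{-1/2})$. The polynomial $\beta\mapsto\det(\beta A+B)$ has degree $d\ge3$ and leading coefficient $\det A$. Hence, uniformly in $B$,
\begin{equation}\label{osc}
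\|\vartheta(\beta A+B)\|_{L^r(d\beta)}\ll1\qquad(1\le r\le\infty).
\end{equation}
In particular the image of $w(u)\,du$ under $Q$ has the continuous, compactly supported density $\rho_w(s)=\int\vartheta(\beta A)e(-\beta s)\,d\beta$. The main theorems will follow from the next one.

\begin{thm}\label{Lp}
Let $Q$ be irrational and $2\le p<\infty$. Suppose that $d\ge4$, or that $d=3$ and $p\le4$, or that $d=3$ and \eqref{shell} holds. Then $F\to\hat f(0)\rho_w$ in $L^p(\R)$ as $T\to\infty$.
\end{thm}

For measurable $\Omega\subset\R$ let
\[
F_\Omega(s)=T^{2-d}\int_\Omega\hat f(t)\theta(t)e(-tT^2s)\,dt,\qquad
\theta(t)=\sum_{v\in\Z^d}w(v/T)e(tQ(v)).
\]
Then $F=F_J$.

\subsection{Lattices}
The group $SL_2(\R)$ acts on $\R^d\times\R^d$. We use the elements
\[
a_\lambda(y,h)=(\lambda y,h/\lambda),\qquad u_t(y,h)=(y+th,h),
\]
which satisfy $a_\lambda u_t=u_{\lambda^2t}a_\lambda$. Each irreducible summand of $\bigwedge^i\R^{2d}$ can be realised as the space of polynomials $g$ of degree at most $j$, for some $j\le i$ with $j\equiv i \pmod 2$. The action is
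\begin{equation}\label{rep}
(a_\lambda u_tg)(z)=\lambda^jg(t+z/\lambda^2).
\end{equation}

Let $\Lambda=A^{-1}\Z^d\times\Z^d$ and
\[
\Lambda_{T,t}=a_Tu_t\Lambda=\{(T(th-A^{-1}m),h/T):h,m\in\Z^d\}.
\]
Let $\mu_1\le\dots\le\mu_{2d}$ be the successive minima of this lattice. For large $T$ we have $\mu_1\ge1/T$. The symplectic form $y\cdot Ah'-y'\cdot Ah$ is integral and unimodular on $\Lambda_{T,t}$. So Mahler's transference theorem gives $\mu_d\mu_{d+1}\asymp1$, and thus $\mu_d\ll1\ll\mu_{d+1}$. Define
\[
q(t)=T(\mu_1\cdots\mu_d)^{1/d},\qquad\text{so that } 1\le q(t)\ll T.
\]
By differencing and Poisson summation,
\[
|\theta(t)|^2\le\sum_{\|h\|\ll T}\Bigl|\sum_vw\Bigl(\frac{v+h}T\Bigr)\overline{w\Bigl(\frac vT\Bigr)}e(tv\cdot Ah)\Bigr|
\ll T^d\sum_{z\in\Lambda_{T,t}}(1+\|z\|)^{-3d}\ll\frac{T^d}{\mu_1\cdots\mu_d}.
\]
That is, $\theta(t)\ll T^dq(t)^{-d/2}$. The following lemma is proved in Subsection 5.1.

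\begin{lem}\label{meas}
For a fixed bounded interval $J'$, all $T\ge1$ and all $\mu>0$,
\[
|\{t\in J':\mu_1(\Lambda_{T,t})\le\mu\}|\ll T^\eps\mu^2.
\]
\end{lem}

Put $\Omega_q=\{t\in J:q\le q(t)<2q\}$. The lemma gives $T^2|\Omega_q|\ll T^\eps q^2$. By the Hausdorff--Young inequality in the variable $T^2t$,
\begin{equation}\label{HY}
\|F_\Omega\|_p\ll q^{-d/2}(T^2|\Omega|)^{1/p'}\ll T^\eps q^{2/p'-d/2}\qquad(\Omega\subset\Omega_q,\ p\ge2).
\end{equation}

\subsection{Major and minor arcs}
Fix an integer $k>p/2$ and put $\Delta=T^{1/(10k)}$. Let $\mathcal R$ be the set of rational symmetric matrices $R$, with common denominator at most $\Delta$, such that $\|tA-R\|\le\Delta T^{-2}$ for some $t\in J$. Choose one such $t=t_R$ for each $R$, taking $t_R=0$ for $R=0$. The intervals
\[
\MM_R=\{t:|t-t_R|\le\Delta^2T^{-2}\}
\]
are disjoint, since distinct elements of $\mathcal R$ differ by at least $\Delta^{-2}$. Let $\MM$ be their union and $\mm=J\setminus\MM$. Then $F=F_\MM+F_\mm$.

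\begin{lem}\label{minor}
There is $\gamma=\gamma(d,k)>0$ such that $q(t)>T^\gamma$ on $\mm$.
\end{lem}
\begin{proof}
Suppose that $t\in J$ and $q(t)\le T^\gamma$. Since every $T\mu_i\ge1$, we have $T\mu_d\le T^{d\gamma}$. So there are integral $d\times d$ matrices $X,M$ with no common kernel such that $\|X\|\ll T^{d\gamma}$ and $\|tAX-M\|\ll T^{d\gamma-2}$. Take $\gamma$ small. If $X$ were singular, then $Xc=0$ for a nonzero integral vector $c$ of size $T^{O(\gamma)}$. This would give $\|Mc\|<1$ and so $Mc=0$, a contradiction. Thus $R=MX^{-1}$ has denominator $T^{O(\gamma)}$ and $\|tA-R\|\le T^{O(\gamma)-2}$. These two facts force $R$ to be symmetric. Hence $R\in\mathcal R$ and $t\in\MM_R$.
\end{proof}

\section{Bounding the integrals}

This section proves two estimates. Only the first uses irrationality.

\begin{prop}\label{major}
If $Q$ is irrational, then $F_\MM\to\hat f(0)\rho_w$ in $L^r$ for $2\le r\le2k$. Also $\|F_\MM\|_\infty\ll\Delta^2$.
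\end{prop}

\begin{prop}\label{middle}
Let $d=3$ and $\eta>0$. There is $c>0$ such that $\|F_\Omega\|_4\ll T^{-c}$ whenever $T^\eta\le q\le T^{1-\eta}$ and $\Omega\subset\Omega_q$ is measurable.
\end{prop}

\subsection{Bound for the major arcs}
Suppose for now that $\mathcal R\ne\{0\}$. For $R,R'\in\mathcal R$, each number $R_{ij}R'_{lm}-R_{lm}R'_{ij}$ is $O(\Delta T^{-2})$ and has denominator at most $\Delta^2$, so it vanishes. Hence there is a primitive integral matrix $A_0$, of norm $H$ say, such that every nonzero $R\in\mathcal R$ has the form
\begin{equation}\label{frac}
R=\frac abA_0,\qquad(a,b)=1,\quad1\le b\le\Delta,\quad0<|a|\ll b/H.
\end{equation}
The matrix $A_0/H$ is within $O(\Delta^2T^{-2})$ of $\pm A/\|A\|$. So $A_0$ is invertible, and $H\to\infty$ with $T$ because $Q$ is irrational.

Let $1=D_1\mid D_2\mid\dots\mid D_d$ be the elementary divisors of $A_0$. Their product is $O(H^d)$, so $D_2\ll H^{d/(d-1)}\le H^{3/2}$ and $D_3\ll H^d$. Put
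\[
c_b=b^{-3/2}(b,D_2)^{1/2}(b,D_3)^{1/2},\qquad K_b(m)=c_b\sum_ae(am/b),
\]
where $a$ runs over the numerators that occur with $b$ in \eqref{frac}. There are $O(b/H)$ of these, and they are distinct modulo $b$. Norms of periodic functions on $\Z$ are taken with respect to the mean over a period.

\begin{lem}\label{farey}
For each integer $j\ge1$ we have $\|\sum_bK_b\|_{2j}\ll H^{\eps-3/(8j)}$.
\end{lem}
\begin{proof}
Let $\ell$ be the least common multiple of $b_1,\dots,b_{2j}$. We claim that
\begin{equation}\label{fund}
\bigl|\operatorname{mean}\,K_{b_1}\cdots K_{b_j}\overline{K_{b_{j+1}}\cdots K_{b_{2j}}}\bigr|\le\frac1\ell\prod_{i=1}^{2j}\Bigl(\sum_{m\bmod b_i}|K_{b_i}(m)|^2\Bigr)^{1/2}.
\end{equation}
As the fractions are reduced, the mean vanishes unless each prime power dividing $\ell$ divides at least two of the $b_i$. In that case describe $m\bmod\ell$ by its digits in each prime base, using the Chinese remainder theorem. Each factor is a function of a subset of the digits, and each digit belongs to at least two subsets. Sum over the digits one at a time. At each step apply Cauchy--Schwarz to two factors containing that digit, and bound any other such factor by its $\ell^2$ norm in that digit. This gives \eqref{fund}.

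Fix $g\mid D_3$ and a power of two $L\ge1$, and put $g_2=(g,D_2)$. Let $K$ be the sum of those $K_b$ with $(b,D_3)=g$ and $L\le b/g<2L$. For such $b$ we have $c_b^2b^2\le g_2/L$. Estimating trivially,
\[
\|K\|_{2j}\ll(g_2L)^{1/2}H^{-1}.
\]
On the other hand, each sum on the right of \eqref{fund} is $O(c_b^2b^2/H)$. The sum of $1/\ell$ over the tuples in question is $O(L^\eps/g)$, by the divisor bound applied to $\ell/g\le(2L)^{2j}$. Therefore
\[
\|K\|_{2j}\ll g_2^{1/2}g^{-1/(2j)}H^{-1/2}L^{\eps-1/2}.
\]
For $L\le H^2$, the geometric mean of the two bounds is
\[
\ll H^\eps g_2^{1/2-1/(4j)}H^{-3/4}\ll H^{\eps-3/(8j)},
\]
because $g_2\le g$ and $g_2\ll H^{3/2}$. The second bound, summed over $L>H^2$, is $O(H^{-1/2})$. Finally, there are $O(H^\eps)$ choices of $g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{major}]
Let $R\in\mathcal R$ have denominator $b$, where $b=c_b=1$ if $R=0$, and let $t\in\MM_R$. The function $e(\frac12v\cdot Rv)$ is periodic modulo $2b$. Call its mean $G(R)$. By differencing, $|G(R)|^2$ is at most the proportion of $h\in\Z^d$ with $Rh\in\Z^d$. For $R\ne0$ this proportion is $\prod_i((b,D_i)/b)$. So $|G(R)|\le c_b$ in all cases. The function $w(v/T)e(\frac12v\cdot(tA-R)v)$ has gradient $O(\Delta^2/T)$, whence
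\begin{equation}\label{approx}
T^{-d}\theta(t)=G(R)\,\vartheta(T^2(tA-R))+O(\Delta^3/T).
\end{equation}
By \eqref{osc} and Hausdorff--Young, $\|F_{\MM_R}\|_r\ll c_b+\Delta^5/T\ll c_b$ for $2\le r\le\infty$. Since $c_b\le1$ and $\#\mathcal R\ll\Delta^2$, the $L^\infty$ bound follows.

For $R=0$, \eqref{approx} shows that $\hat f(\beta/T^2)T^{-d}\theta(\beta/T^2)$, restricted to $|\beta|\le\Delta^2$, tends to $\hat f(0)\vartheta(\beta A)$ in $L^{r'}$. So $F_{\MM_0}\to\hat f(0)\rho_w$ in $L^r$.

Now expand $\|\sum_{R\ne0}F_{\MM_R}\|_{2j}^{2j}$ for $j\le k$. By Plancherel, the term indexed by $R_1,\dots,R_{2j}$ vanishes unless $\sum\pm t_{R_i}=O(\Delta^2T^{-2})$, where the first $j$ signs are positive and the others negative. In that case $\|\sum\pm R_i\|<\Delta^{-2j}$, so $\sum\pm a_i/b_i=0$. By H\"older the term is $O(\prod c_{b_i})$. The total is therefore $O(\|\sum_bK_b\|_{2j}^{2j})$, which tends to zero by Lemma \ref{farey}. Interpolation between $j=1$ and $j=k$ completes the proof.
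\end{proof}

\subsection{Bound for the intermediate values}
Throughout this subsection assume the hypotheses of Proposition \ref{middle}, and put
\[
\mu=q/T,\qquad Y=T^{\eta/10^5},\qquad Z=Y^{30},\qquad V=Z^{19}.
\]
Both $q$ and $1/\mu$ exceed $V^{100}$. Call a subset of $\Omega$ \emph{negligible} if its measure is $O(T^\eps\mu^2/Y)$. By \eqref{HY}, a negligible set contributes $O(T^\eps Y^{-3/4})$ to $\|F_\Omega\|_4$.

By Lemma \ref{meas}, the set where $\mu_1<\mu/Y$ is negligible, and we discard it. For the other $t\in\Omega$ we have $\mu_3\ll\mu Y^2$ and $\mu_4\gg1$. Let $U_t\subset\Lambda$ be the primitive subgroup of rank three determined by the first three minima. A reduced basis of $a_Tu_tU_t$ gives integral $3\times3$ matrices $X_t=(h_i)$ and $M_t=(m_i)$ with
\begin{equation}\label{XM}
\|X_t\|\ll qY^2,\qquad\|tAX_t-M_t\|\ll qY^2T^{-2}.
\end{equation}
Orient the basis so that $\det X_t\ge0$. Let $\xi_t\in\bigwedge^3\Lambda$ be the corresponding generator of $\bigwedge^3U_t$, so that $\|a_Tu_t\xi_t\|\ll\mu^3$. Put
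\[
r(t)=q^{-3}\det X_t.
\]
We will show that additive structure in $\Omega$ forces $r(t)$ to take few values, and that no value can be taken often.

Let $\ee_0$ be the exterior product of the three coordinate vectors of the $h$-space. Then
\[
u_\tau\ee_0=\ee_0+\tau\ee_1+\tau^2\ee_2+\tau^3\ee_3,\qquad a_\lambda\ee_j=\lambda^{2j-3}\ee_j,\quad\ee_j\ne0.
\]
The $\ee_0$-coordinate of $a_Tu_t\xi_t$ is $\mu^3r(t)$, so $r(t)\ll1$. On the other coordinates of $\bigwedge^3\R^6$, the element $a_\lambda$ acts by $\lambda^{-1}$, $\lambda$ or $\lambda^3$. Applying $a_\mu$ gives $a_qu_t\xi_t=r(t)\ee_0+O(\mu^2)$. Hence for every real $t'$,
\begin{equation}\label{cubic}
a_qu_{t'}\xi_t=r(t)\,u_\tau\ee_0+O((1+|\tau|)^3\mu^2),\qquad\tau=q^2(t'-t).
\end{equation}

\begin{lem}
The set where $r(t)<Y^{-3}$ is negligible.
\end{lem}
\begin{proof}
Let $\lambda=Y^2$ and $\nu=\|a_{T/\lambda}u_t\xi_t\|^{1/3}$. On the set in question $\nu^3\ll\mu^3(\lambda^3r(t)+\lambda)$, so $1/T\ll\nu\ll\mu Y$. We may restrict $\nu$ to one dyadic range.

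Cover $J$ by consecutive intervals of length $(\lambda/T)^2$. On each of them, $a_{T/\lambda}u_t$ changes only by left multiplication by $u_\tau$ with $|\tau|\le1$. The group $a_{T/\lambda}u_tU_t$ has a basis of norm $O(\mu Y^4)$, while the fourth minimum of $\Lambda_{T/\lambda,t}$ is $\gg1$. So $U_t$ is the same for all our points $t$ in one interval. If the interval contains such a point, Minkowski's theorem gives $\mu_1(\Lambda_{T/\lambda,t'})\ll\nu$ throughout it. By Lemma \ref{meas}, these intervals have total length $O(T^\eps\nu^2)$.

Take one of them, with left endpoint $t_0$. The vector $a_{T/\lambda}u_{t_0}\xi_t$ has a component $g$ of norm $\gg\nu^3$ in an irreducible summand with $j=1$ or $j=3$. Write $t=t_0+\tau(\lambda/T)^2$. Then \eqref{rep} gives $\lambda^j|g(\tau)|\ll\mu^3$. If $j=3$, the $\tau\in[0,1]$ with this property have measure $O(\mu/(\lambda\nu))$. If $j=1$, their measure is
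\[
\ll\min(1,(\mu/\nu)^3/\lambda)\le(\mu/\nu)^2\lambda^{-2/3}.
\]
Multiplying by $T^\eps\nu^2$ gives $O(T^\eps\mu^2/Y)$ in both cases.
\end{proof}

Let $\Omega^*$ be the part of $\Omega$ that remains. For $t,t'\in\Omega^*$, \eqref{XM} gives
\[
X_t^{\mathsf T}M_{t'}-M_t^{\mathsf T}X_{t'}=(t'-t)X_t^{\mathsf T}AX_{t'}+O(Y^4\mu^2).
\]
The left side is integral. Also $q^2Y^{-2}\ll\|X_t^{\mathsf T}AX_{t'}\|\ll q^2Y^4$, where the lower bound comes from the determinant. So either $|t-t'|\ll Y^6T^{-2}$ or $|t-t'|\gg Y^{-4}q^{-2}$.

Put $\ell=Y^7T^{-2}$ and let $S$ be a maximal $\ell$-separated subset of $\Omega^*$. Its points are then $\gg Y^{-4}q^{-2}$ apart, and $\#S\ll Y^4q^2$. Plancherel's theorem and the bound $\theta(t)\ll T^3q^{-3/2}$ give
\begin{equation}\label{energy}
\|F_{\Omega^*}\|_4^4\ll q^{-6}(T^2\ell)^3E=q^{-6}Y^{21}E,
\end{equation}
where $E$ counts the $(s,s',t,t')\in S^4$ with $|(t'-t)-(s'-s)|\le4\ell$.

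\begin{lem}\label{spread}
Uniformly in $r_0$, we have $\#\{t\in S:|r(t)-r_0|\le\mu\}\ll q^2/V$.
\end{lem}
\begin{proof}
We may assume $Y^{-3}\ll r_0\ll1$. Cover $J$ by consecutive intervals of length $V/q^2$. Those containing at most three of the points being counted contribute $O(q^2/V)$.

Suppose that an interval contains four such points $t_0,\dots,t_3$. Put $\tau_j=q^2(t_0-t_j)$ for $j=1,2,3$. By the pigeonhole principle there are integers $n_j$, not all zero, with $|n_j|\le V^{12}$ and $\sum n_j\tau_j\ll V^{-23}$. Let $\zeta=\sum n_j(\xi_{t_j}-\xi_{t_0})\in\bigwedge^3\Lambda$. By \eqref{cubic},
\[
a_qu_{t_0}\zeta=r_0\sum_{i=1}^3\Bigl(\sum_{j=1}^3n_j\tau_j^i\Bigr)\ee_i+O(V^{15}\mu).
\]
The matrix $(\tau_j^i)$ has determinant $\gg Y^{-24}$ in absolute value and entries $O(V^3)$. So the main term has norm $\gg V^{-7}$, and $\zeta\ne0$. With $q'=q/V^{18}$, the same formula gives
\[
\|a_{q'}u_{t_0}\zeta\|\ll V^{18}V^{-23}+V^{-18}V^{14}+V^{-54}V^{15}+V^{69}\mu\ll V^{-4}.
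\]
A nonzero element of the third exterior power of a lattice has norm $\gg\mu_1^3$, as one sees from a reduced basis. Therefore $\mu_1(\Lambda_{q',t})\ll V^{-4/3}$ at $t=t_0$, and hence on the whole interval. By Lemma \ref{meas}, such intervals have total length $O(T^\eps V^{-8/3})$. They contain $O(T^\eps Y^4q^2V^{-8/3})=O(q^2/V)$ points of $S$.
\end{proof}

\begin{lem}\label{E}
We have $E\ll(\#S)^2q^2/Z$.
\end{lem}
\begin{proof}
For $t,t'\in S$, the product $\xi_t\wedge\xi_{t'}$ is an integer multiple of the covolume $|\det A|^{-1}$ of $\Lambda$. Also $\ee_0\wedge u_\tau\ee_0=\pm\tau^3$. So if $0<|t-t'|\le2Z/q^2$, then \eqref{cubic} gives
\begin{equation}\label{pair}
|\det A|\,r(t)r(t')\,q^6|t-t'|^3=k(t,t')+O(Z^3\mu^2)
\end{equation}
for an integer $k(t,t')\ll Z^3$. This integer is positive, since the left side is $\gg Y^{-18}$.

For $\sigma\in\R$ let $S_\sigma$ be the set of $t\in S$ such that $t+\sigma$ is within $4\ell$ of some $t'\in S$. This $t'$ is unique. Suppose that distinct $t_1,t_2,t_3\in S_\sigma$ lie in an interval of length $Z/q^2$. Then $t_i'-t_j'=(t_i-t_j)(1+O(Y^{11}\mu^2))$. Six applications of \eqref{pair} give
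\[
\Bigl(\frac{r(t_1')}{r(t_1)}\Bigr)^2=\frac{k(t_1',t_2')\,k(t_1',t_3')\,k(t_2,t_3)}{k(t_1,t_2)\,k(t_1,t_3)\,k(t_2',t_3')}\,\bigl(1+O(Z^3\mu^2)\bigr).
\]
Thus $|r(t_1')-\omega r(t_1)|\le\mu$ for some $\omega$ in a set of $O(Z^{18})$ numbers which does not depend on $\sigma$ or on the points. Call any pair in $S^2$ with this property \emph{special}. By Lemma \ref{spread}, the number of special pairs is $O(\#S\cdot Z^{18}q^2/V)=O(\#S\cdot q^2/Z)$.

In a quadruple counted by $E$, any three entries determine the fourth. So the quadruples with $(t,t')$ special number $O((\#S)^2q^2/Z)$. For the others, fix $s,s'$ and put $\sigma=s'-s$. By the previous paragraph, each interval of length $Z/q^2$ contains at most two $t\in S_\sigma$ for which $(t,t')$ is not special. This leaves $O(q^2/Z)$ choices of $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{middle}]
By \eqref{energy} and Lemma \ref{E}, $\|F_{\Omega^*}\|_4^4\ll Y^{29}/Z=Y^{-1}$. The rest of $\Omega$ is negligible.
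\end{proof}

\section{Proof of the main theorems}

We need one further estimate, which is proved in Subsection 5.2.

\begin{prop}\label{sup}
There is $c_0\in(0,1/4)$ such that $N_Q(T)\ll T^{3/2-c_0}$ for every nondegenerate ternary form $Q$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{Lp}]
By Proposition \ref{major} it suffices to show that $\|F_\mm\|_p\to0$. If $d\ge4$, or if $d=3$ and $p<4$, the exponent $2/p'-d/2$ is negative. Then \eqref{HY} and Lemma \ref{minor} give the result, on summing over dyadic $q\ge T^\gamma$.

In the other cases $d=3$. Since $f$ decays rapidly, $\|F\|_\infty\ll N_Q(CT)/T$ for a constant $C$. Also $\|F\|_1\ll1$. If \eqref{shell} holds, it follows that $\|F_\mm\|_{2k}\le\|F\|_{2k}+\|F_\MM\|_{2k}\ll T^\eps$. By \eqref{HY}, $\|F_\mm\|_2\ll T^{\eps-\gamma/2}$. As $p<2k$, interpolation gives $\|F_\mm\|_p\to0$.

Finally let $p=4$, and put $\eta=\min(\gamma,c_0)$. Write $F_\mm=F_1+F_2$, where $F_1$ comes from the $t\in\mm$ with $q(t)<T^{1-\eta}$. Proposition \ref{middle} gives $\|F_1\|_4\to0$, and \eqref{HY} gives $\|F_2\|_2^2\ll T^{\eps+\eta-1}$. Propositions \ref{major} and \ref{sup} give $\|F_\mm\|_\infty\ll T^{1/2-c_0}$. Since $|F_2|^2\le2|F_\mm|^2+2|F_1|^2$,
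\[
\|F_2\|_4^4\le2\|F_2\|_2^2\|F_\mm\|_\infty^2+2\|F_2\|_4^2\|F_1\|_4^2
\ll T^{\eps+\eta-2c_0}+\|F_2\|_4^2\|F_1\|_4^2.
\]
Hence $\|F_2\|_4\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We first extend Theorem \ref{Lp} to all Schwartz functions $f$. Choose $\varphi\ge0$ with $\hat\varphi\in C_c^\infty$ and $\varphi\ge1$ on $[0,1]$, and choose $w_1\in C_c^\infty$ with $w_1\ge|w|$. Comparison with translates of $F[w_1,\varphi]$ gives
\[
\|F[w,f]\|_p\ll\sum_{j\in\Z}\sup_{[j,j+1]}|f|,
\]
uniformly in $f$ and $T$. In the norm on the right, every Schwartz function is a limit of functions with Fourier transform in $C_c^\infty$. This gives the extension.

Define a positive measure $m_T$ on $\R^{nd}\times\R^n$ by
\[
\int\Phi\,dm_T=T^{-n(d-2)}\sum_{v\in\Z^{nd}}\int_\R\Phi\bigl(v/T,\,Q(v_1)-T^2s,\dots,Q(v_n)-T^2s\bigr)\,ds.
\]
If $\Phi(u,y)=\prod w_i(u_i)f_i(y_i)$ with all factors in $C_c^\infty$, then Theorem \ref{Lp} with $p=n$ and H\"older's inequality give
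\begin{equation}\label{prod}
\int\Phi\,dm_T=\int\prod_iF[w_i,f_i](s)\,ds\longrightarrow\prod_i\hat f_i(0)\int\prod_i\rho_{w_i}(s)\,ds.
\end{equation}
The positive functional $w\mapsto\rho_w(s)$ is a Radon measure $\sigma_s$ on $\R^d$. Put $\sigma=\int\sigma_s^{\otimes n}\,ds$. By \eqref{prod} and the Stone--Weierstrass theorem, $m_T$ converges vaguely to the product of $\sigma$ and Lebesgue measure. The measure $\sigma$ is nonzero, locally finite and homogeneous of degree $n(d-2)+2$. So the unit ball has a finite positive mass $C_{Q,n}$, and the unit sphere has mass zero. Consequently the set
\[
\mathcal E=\{(u,y):\|u\|\le1,\ y_n\in[0,1],\ y_i-y_{i+1}\in I_i\text{ for }i<n\}
\]
has null boundary for the limit measure, and
\[
T^{-n(d-2)-2}\,\#(\Z^{nd}\cap P_Q^n(T))=m_T(\mathcal E)\longrightarrow C_{Q,n}\prod_i|I_i|.
\]
If sums over $v$ are replaced by integrals, $F(s)$ becomes $\int\rho_w(s+y/T^2)f(y)\,dy$. This tends to $\hat f(0)\rho_w$ in every $L^p$. So the same argument gives the same asymptotic for $\operatorname{Vol}(P_Q^n(T))$, for all $n\ge2$ and $d\ge3$.
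\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $n$ be arbitrary. For nonnegative $w_i$ and $f_i$, convergence in $L^2$ and Fatou's lemma show that the lower limit in \eqref{prod} is at least the right side. Take a fine partition of unity by such product functions, and sum over its members supported in $\mathcal E$. Letting the mesh tend to zero gives the lower bound.

If \eqref{shell} holds, Theorem \ref{Lp} applies with $p=n$, and the preceding proof gives \eqref{main}. Conversely, suppose that \eqref{main} holds for every $n$, and take $I_i=[-2,2]$. Then
\[
N_Q(T)^n\le\#(\Z^{3n}\cap P^n_Q(\sqrt n\,T))\ll_nT^{n+2}.
\]
Taking $n$ large gives \eqref{shell}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
In a given shell, each value of $z$ confines $Q_0(x,y)$ to $O(1)$ integers. By the classical divisor bound for binary forms, a nonzero integer has $O(T^\eps)$ representations with $|x|,|y|\le T$. Zero has $O(T)$ representations, but it occurs for only $O(1)$ values of $z$. So \eqref{shell} holds.
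\end{proof}

\section{Measure and shell estimates}

\subsection{Measure estimates}
The argument is a variant of the integral inequalities in \cite[Section 5]{EMM} and \cite{BGHM}.

\begin{proof}[Proof of Lemma \ref{meas}]
We first show that there is $C_0=C_0(d)$ such that
\begin{equation}\label{local}
\int_0^1\|a_\lambda u_t\xi\|^{-2/i}\,dt\le C_0\|\xi\|^{-2/i}\qquad\bigl(\lambda\ge1,\ 0\ne\xi\in\textstyle\bigwedge^i\R^{2d}\bigr).
\end{equation}
Project to an irreducible summand in which $\xi$ has a component $g$ of norm $\gg\|\xi\|$, and use \eqref{rep}. Over $\mathbb C$ write $g=c\prod_{l=1}^j(\alpha_l+\beta_lz)$ with $|\alpha_l|^2+|\beta_l|^2=1$. Norms of polynomials of bounded degree are multiplicative up to constants, so
\[
\|a_\lambda u_tg\|\asymp\|g\|\prod_{l=1}^j\bigl(\lambda|\alpha_l+\beta_lt|+|\beta_l|/\lambda\bigr).
\]
The inverse square of each factor has integral $O(1)$ over $[0,1]$, uniformly in $\lambda$. Since $j\le i$, H\"older's inequality gives \eqref{local}.

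Fix $\lambda\ge2$ with $\lambda^\eps\ge2dC_0$, and fix $0<\delta<(4\lambda^2)^{-2d}$. For a primitive subgroup $U$ of rank $i$ in a lattice $\Gamma\subset\R^{2d}$ put $D(U)=\delta^{i^2}\operatorname{covol}(U)$, with $D(0)=1$. Let $\phi(\Gamma)=\min_{U\ne0}D(U)^{1/i}$. By Minkowski's theorem, $\phi\asymp_\delta\mu_1$.

If $a_\lambda u_tU$ attains $\phi(a_\lambda u_t\Gamma)$ for some $t\in[0,1]$, then $D(U)^{1/i}\le4\lambda^2\phi(\Gamma)$. At most one $U$ of each rank satisfies this inequality. Indeed, suppose that $U\ne U'$ both do, and let $U''$ be the primitive closure of $U+U'$. Submodularity of covolumes and the weights $\delta^{i^2}$ give
\[
\phi(\Gamma)^{2i}\le D(U\cap U')D(U'')\le\delta^2D(U)D(U')<\phi(\Gamma)^{2i},
\]
which is absurd. So \eqref{local} implies
\[
\int_0^1\phi(a_\lambda u_t\Gamma)^{-2}\,dt\le2dC_0\,\phi(\Gamma)^{-2}\le\lambda^\eps\phi(\Gamma)^{-2}.
\]
We iterate this $N$ times. We have $a_\lambda u_{t_N}\cdots a_\lambda u_{t_1}=a_{\lambda^N}u_{t_1+y}$, where $y\in[0,1/3]$ depends only on $t_2,\dots,t_N$. Therefore
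\[
\int_{1/3}^1\phi(a_{\lambda^N}u_t\Gamma)^{-2}\,dt\le\lambda^{N\eps}\phi(\Gamma)^{-2}.
\]
Take $\lambda^N\le T<\lambda^{N+1}$ and finitely many lattices $\Gamma=u_{t_0}\Lambda$. This gives $\int_{J'}\mu_1(\Lambda_{T,t})^{-2}\,dt\ll T^\eps$, and Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{Shell estimates}
For definite forms Proposition \ref{sup} is known; see Guo \cite{G}. We follow the usual route of Poisson summation and van der Corput's method, with an extra step near the light cone. That step uses a theorem of Vaughan and Velani \cite[Theorem 1]{VV}. Let $g$ be $C^2$ on a compact interval $I$ with $g''$ nowhere zero. Their theorem states that for $K\ge1$ and $0<\delta<1/2$,
\begin{equation}\label{VV}
\#\{(a,b)\in\Z^2:1\le b\le K,\ a/b\in I,\ \operatorname{dist}(bg(a/b),\Z)<\delta\}\ll\delta K^2+\delta^{-1/2}K.
\end{equation}
Let $d=3$ and $Q^*(m)=\frac12m\cdot A^{-1}m$.

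\begin{lem}\label{cone}
If $M\ge1$ and $Z\ge M^{1/3}$, then $\#\{m\in\Z^3:\|m\|\ll M,\ |Q^*(m)|\le Z\}\ll ZM$.
\end{lem}
\begin{proof}
It suffices to prove the bound $O(ZK)$ for $\|m\|\asymp K$, where $K\ll M$ is large. Some partial derivative of $Q^*$ at $m$ has size $\gg K$. Counting along coordinate lines gives $O(K^2(1+Z/K))$, which is enough unless $Z/K$ is small.

In that case we may assume that $m_3\asymp K$. The point $(m_1/m_3,m_2/m_3)$ is then within $O(Z/K^2)$ of a bounded part of the smooth conic $Q^*(y_1,y_2,1)=0$. That part is covered by $O(1)$ graphs over the coordinate axes, each with nonvanishing second derivative. Now \eqref{VV} with $\delta\asymp Z/K$ gives $O(ZK+K^{3/2}Z^{-1/2})=O(ZK)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sup}]
Let $c_0$ be a small absolute constant, $W=T^{1/2-c_0}$ and $\kappa=T^{-6c_0}$. We may assume $x\ll T^2$. Take $w\ge0$ equal to $1$ on the unit ball. Take $\varphi\ge0$ with $\varphi\ge1$ on $[-1,1]$ and $\hat\varphi\in C_c^\infty$. The number of points to be bounded is at most
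\begin{equation}\label{thick}
\sum_vw(v/T)\,\varphi\Bigl(\frac{Q(v)-x}W\Bigr)=W\int\hat\varphi(Wt)\theta(t)e(-tx)\,dt.
\end{equation}
By conjugation it suffices to treat $t>0$.

\emph{Step 1: Poisson summation.} Completing the square in each Fourier integral gives
\[
\theta(t)=c_At^{-3/2}\sum_{m\in\Z^3}w_t\Bigl(\frac{A^{-1}m}{tT}\Bigr)e(-Q^*(m)/t),\qquad
\widehat{w_t}(\xi)=\hat w(\xi)\,e\Bigl(-\frac{Q^*(\xi)}{tT^2}\Bigr),
\]
with a constant $c_A$. For $t\ge T^{-2}$ we have $w_t(u)-w(u)\ll(tT^2)^{-1}(1+\|u\|)^{-4}$. Hence $\theta(t)\ll\min(T^3,t^{-3/2})$ for $t\ll1/T$, and this range contributes $O(WT)=O(T^{3/2-c_0})$ to \eqref{thick}. For $1/T\le t\ll1/W$, replacing $w_t$ by $w$ changes $\theta(t)$, and also \eqref{thick}, by $O(T)$.

After a smooth dyadic partition with $t=\tau z$, it is enough to prove
\begin{equation}\label{goal}
W\tau^{-1/2}\sum_m\mathcal I(m)\ll T^{3/2-2c_0+\eps},\qquad
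\mathcal I(m)=\int\psi(z,m/M)\,e(-\alpha/z-\beta z)\,dz.
\end{equation}
Here $1/T\le\tau\ll1/W$, $M=\tau T$, $\alpha=Q^*(m)/\tau$ and $\beta=\tau x$. The weight $\psi$ has bounded derivatives and is supported where $1/2\le z\le2$ and $\|m\|\ll M$. Note that $\kappa^{1/2}T^2/W=T^{3/2-2c_0}$.

\emph{Step 2: the terms with $|Q^*(m)|\le\kappa M^2$.} The second derivative test gives $\mathcal I(m)\ll\min(1,|\alpha|^{-1/2})$. By Lemma \ref{cone} and dyadic summation, these terms contribute
\[
\ll W\tau^{-1/2}\bigl(M^{4/3}+(\kappa\tau)^{1/2}M^2\bigr)\ll T^{17/12}+\kappa^{1/2}T^2/W,
\]
which is acceptable.

\emph{Step 3: the other terms.} Now $|\alpha|>\kappa\tau T^2\ge\kappa T$. Integration by parts gives $\mathcal I(m)\ll T^{-10}$ unless $\alpha/\beta\in[1/9,9]$. In that case $\kappa T^2\ll|x|\ll T^2$. Put $\lambda=\lambda(m)=(\alpha/\beta)^{1/2}$ and substitute $z=\lambda s$:
\[
\mathcal I(m)=\int\lambda\,\psi(\lambda s,m/M)\,e\bigl(\mp(s+1/s)\sqrt{xQ^*(m)}\bigr)\,ds.
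\]
The sign depends only on $x$. With a further error $O(T^{-10})$, we may insert a smooth cutoff, independent of $m$, to $|s-1|\le T^\eps(\kappa\tau T^2)^{-1/2}$. So these terms contribute
\[
\ll T^\eps\kappa^{-1/2}WM^{-1}\sup_s|\Sigma(s)|+1
\]
to \eqref{goal}, where $\Sigma(s)$ is the sum of the last integrand over the remaining $m$. If $M\le\kappa^{1/2}T/W$, the trivial bound $\Sigma(s)\ll M^3$ suffices. Otherwise $M=T^{1/2+O(c_0)}$, and it suffices to show that $\Sigma(s)\ll\kappa M^3$.

\emph{Step 4: cancellation in $\Sigma(s)$.} Let $y=\operatorname{sgn}(x)Q^*(m)$, and let primes denote derivatives in $m_1$. Then
\[
(\sqrt y)''''=\Pi(m)\,y^{-7/2},\qquad\Pi=\tfrac3{16}\bigl((y')^2-2yy''\bigr)\bigl(2yy''-5(y')^2\bigr).
\]
Since $y$ has rank three and $y'$ is a nonzero linear form, $\Pi$ is a nonzero quartic form. Counting along lines in an integral direction on which $\Pi$ does not vanish shows that only $O(\kappa M^3)$ of our points satisfy $|\Pi(m)|\le\kappa^4M^4$. We discard them.

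For fixed $m_2,m_3$, the conditions on $m_1$ now define $O(1)$ intervals. On each of them the weight has total variation $O(1)$, and the fourth derivative of the phase has size $T^{1+O(c_0)}M^{-3}=T^{-1/2+O(c_0)}$. Van der Corput's test \cite[Theorem 5.13]{T} states that if $\nu\le|g''''|\le h\nu$ on an interval of length $O(M)$, then the sum of $e(g)$ over its integers is $O(h^{1/4}M\nu^{1/14}+M^{3/4}\nu^{-1/14})$. Partial summation therefore gives
\[
\Sigma(s)\ll\kappa M^3+M^3T^{-1/28+O(c_0)}\ll\kappa M^3
\]
when $c_0$ is small enough.
\end{proof}

\end{document}
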